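\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{fact}[theorem]{\bf Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\title[Stability of boundary actions and hyperbolicity]{Stability of actions on spheres at infinity characterizes hyperbolicity}
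\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{hyperbolic groups, shadowing, topological stability, visual boundary, non-positive curvature, mapping class groups, Thurston boundary}
\subjclass[2020]{20F67, 37B65, 37B25, 37C85, 53C24, 57K20}

\begin{document}
\begin{abstract}
Let $G$ be the fundamental group of a closed non-positively curved manifold, acting on the sphere at infinity. We prove that shadowing, topological stability and $C^0$ local semi-rigidity of this action are each equivalent to hyperbolicity of $G$. This answers a question of Connell, Islam, Nguyen and Spatzier. The same method shows that the action of a mapping class group on a Thurston boundary of dimension at least three has none of these properties.
\end{abstract}
\maketitle

\section{Introduction}

A dynamical system has the shadowing property if every sufficiently accurate approximate orbit is uniformly close to a true one. It is topologically stable if every system that is $C^0$-close to it factors onto it by a map close to the identity. Both properties are classical consequences of uniform hyperbolicity, and for expansive systems the first implies the second by a theorem of Walters \cite{Walt}. Osipov and Tikhomirov \cite{OsTi} introduce shadowing for actions of finitely generated groups, and Chung and Lee \cite{ChLe} extend the theorem of Walters to that setting.

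Many examples come from actions at infinity. Bowden and Mann \cite{BoMa} prove that the fundamental group of a closed negatively curved manifold acts in a topologically stable way on the sphere at infinity of the universal cover. Mann and Manning \cite{MaMa} extend this to hyperbolic groups with sphere boundary, and Mann, Manning and Weisman \cite{MaMaWe} to all hyperbolic groups (see \cite{MaMaWe24} for a relative version). Doucha \cite{Do} proves the stronger statement that the action of a hyperbolic group on its Gromov boundary has shadowing. In higher rank, Connell, Islam, Nguyen and Spatzier \cite{CINS} prove stability for uniform lattices acting on flag manifolds, and Nguyen and Weisman \cite{NgWe} for uniform lattices acting on the flag boundaries of Euclidean buildings; see also Kim \cite{Kim}.

This paper is about the converse direction, in the spirit of Sullivan's theorem that structural stability implies hyperbolicity for Kleinian groups \cite{Sul}. The sphere at infinity is defined for every closed manifold of non-positive curvature. It is asked in the introduction of \cite{CINS} whether the action on this sphere is \emph{locally semi-rigid}, meaning that every nearby action factors onto it, with no condition on the factor map. It is shown there that the answer is negative for locally symmetric spaces of higher rank. The authors expect a positive answer for manifolds with isolated flats and a negative one for graph manifolds, and they remark that a precise criterion seems hard to formulate. Our main result gives the criterion.

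\begin{theorem}\label{thm:main}
Let $M$ be a closed connected Riemannian manifold of non-positive sectional curvature and dimension $n\geq 2$. Let $X$ be its universal cover and $G=\pi_1(M)$. The following are equivalent.
\begin{enumerate}
\item The group $G$ is hyperbolic.
\item The action $G\curvearrowright\partial X$ has shadowing.
\item The action $G\curvearrowright\partial X$ is topologically stable.
\item The action $G\curvearrowright\partial X$ is locally semi-rigid.
\end{enumerate}
Moreover, if $M$ has rank one and $G$ is not hyperbolic, then $G\curvearrowright\partial X$ is a limit of minimal actions that admit no continuous equivariant map to it.
\end{theorem}

That (1) implies the other conditions is the content of \cite{Do} and \cite{MaMa,MaMaWe}. We prove the converses. They confirm one of the two expectations from \cite{CINS} and refute the other.

\begin{corollary}
If $M$ is a closed non-positively curved graph manifold, or if $X$ has isolated flats and contains at least one flat plane, then $G\curvearrowright\partial X$ is not locally semi-rigid.
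\end{corollary}

The equivalence of (1) and (2) is the easy part of the theorem, and it holds for all CAT(0) groups (Proposition~\ref{prop:noshadowing}). For (3) and (4) one has to perturb the action while keeping all the relations of $G$, knowing only that $X$ contains a flat plane. We do not assume that any flat is periodic, so the proof does not depend on the flat closing problem.

Our perturbations come from a general criterion, Theorem~\ref{thm:criterion}, which applies also to mapping class groups. Let $\Sigma$ be a connected orientable surface of genus $\gamma$ with $p$ punctures. The mapping class group $\Mod(\Sigma)$ acts on the Thurston boundary of Teichm\"uller space, which is the sphere $\PML(\Sigma)\cong S^{6\gamma-7+2p}$ of projective measured laminations.

\begin{theorem}\label{thm:mcg}
Suppose that $3\gamma-3+p\geq 2$ and let $G$ be a subgroup of finite index in $\Mod(\Sigma)$. Then the action $G\curvearrowright\PML(\Sigma)$ does not have shadowing, is not topologically stable and is not locally semi-rigid. Every neighborhood of it contains continuum many minimal actions, none of which admits a continuous equivariant map to the standard action or to any of the others.
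\end{theorem}

This contrasts with the theorem of Mann and Wolff \cite{MaWo} that, for a once-punctured surface of genus at least three, every non-trivial orientation-preserving action of the mapping class group on the circle is semi-conjugate to the standard one. The actions that we construct are by homeomorphisms, and we claim no further regularity for them.\medskip

Section~\ref{sec:prelim} fixes the terminology and states the results that we quote. In Section~\ref{sec:arcs} we prove the criterion and find the arcs to which it applies. Theorem~\ref{thm:main} is proved in Section~\ref{sec:mainproof} and Theorem~\ref{thm:mcg} in Section~\ref{sec:mcg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric geometry}
Our reference for CAT(0) spaces is \cite{BrHa}. An action is \emph{geometric} if it is proper, cocompact and by isometries. A \emph{flat} is an isometrically embedded Euclidean space.

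Let $X$ be a proper CAT(0) space with a base point $o$ and visual boundary $\partial X$. For $p\in X$ and $\xi\in\partial X$ let $c_{p\xi}$ be the geodesic ray from $p$ to $\xi$. We write $b_\xi$ for a Busemann function of $\xi$. It is convex and $1$-Lipschitz, and it decreases at unit speed along every ray $c_{p\xi}$. The formula
\[d_p(\xi,\eta):=\int_0^\infty e^{-t}\,d\big(c_{p\xi}(t),c_{p\eta}(t)\big)\,dt\]
defines a compatible metric on $\partial X$, and $d_{gp}(g\xi,g\eta)=d_p(\xi,\eta)$ for every isometry $g$. We equip $\partial X$ with $d_o$.

The boundary of a flat $F$ is a round sphere. If $\xi,\eta\in\partial F$ make the angle $\angle(\xi,\eta)$ in $F$, then the function $t\mapsto d(c_{p\xi}(t),c_{p\eta}(t))$ is convex, vanishes at $0$ and has asymptotic slope $2\sin(\angle(\xi,\eta)/2)$. Therefore
\begin{equation}\label{eq:tits}
d_p(\xi,\eta)\leq\angle(\xi,\eta)\qquad\text{for all }p\in X\text{ and }\xi,\eta\in\partial F.
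\end{equation}

For an isometry $a$, let $\Min(a)$ be the closed convex set on which $x\mapsto d(x,ax)$ attains its minimum. For a group $A$ of isometries put $\Min(A):=\bigcap_{a\in A}\Min(a)$.

\begin{fact}\label{fact:cat0}
Let $G$ act geometrically on a proper CAT(0) space $X$.
\begin{enumerate}
\item The group $G$ is hyperbolic if and only if $X$ contains no flat plane \cite[Theorem III.H.1.5]{BrHa}. In that case $\partial X$ is equivariantly homeomorphic to the Gromov boundary of $G$.
\item Let $A\leq G$ be free abelian with a basis $a_1,\ldots,a_k$. Then $\Min(A)=\bigcap_i\Min(a_i)$. This set is non-empty and splits as $Y\times\Rea^k$, where $A$ acts trivially on $Y$ and as a lattice of translations on $\Rea^k$. The centralizer of $A$ preserves $\Min(A)$ and its splitting \cite[Theorems II.6.15 and II.7.1]{BrHa}.
\item If $G$ is infinite, then it has an element of infinite order \cite[Theorem 11]{Swe}.
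\end{enumerate}
\end{fact}

We shall use the following standard consequence (compare \cite{Rua}).

\begin{lemma}\label{lem:cocompact}
In the situation of Fact~\ref{fact:cat0}(2), suppose that $G$ does not contain $\Int^{k+1}$. Then for every $r$ the group $A$ acts cocompactly on
\[X_r:=\{x\in X\colon d(x,a_ix)\leq r\text{ for all }i\leq k\}.\]
In particular, $A$ acts cocompactly on $\Min(A)$.
\end{lemma}
\begin{proof}
Let $C$ be the centralizer of $A$ in $G$, and let $K$ be a compact set with $GK=X$. If $gK$ meets $X_r$, then each $g^{-1}a_ig$ moves a point of $K$ by at most $r$. By properness, only finitely many tuples $(g^{-1}a_ig)_{i\leq k}$ arise in this way. The tuple determines the coset $Cg$, so $C$ acts cocompactly on $X_r$. It then also acts cocompactly on $\Min(A)=Y\times\Rea^k$, which is a closed invariant subset of $X_r$ for large $r$.

Since $A$ is cocompact on $\Rea^k$, the group $C/A$ acts geometrically on $Y$. An element of infinite order in $C/A$ would give a copy of $\Int^{k+1}$ in $G$. Hence $C/A$ is finite by Fact~\ref{fact:cat0}(3).
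\end{proof}

Now let $X$ be the universal cover of a closed non-positively curved manifold $M$ of dimension $n\geq 2$, and let $G=\pi_1(M)$. Then $G$ is torsion-free, and geodesic rays identify $\partial X$ with the unit tangent sphere at any point of $X$. The manifold has \emph{rank one} if some geodesic in $X$ has no non-zero perpendicular parallel Jacobi field.

\begin{fact}\label{fact:riemannian}
Let $M$, $X$ and $G$ be as above.
\begin{enumerate}
\item If $M$ has rank one, then $G$ acts minimally on $\partial X$, and there are $u\in G$ and $u^+,u^-\in\partial X$ such that $u^j\xi\to u^+$ as $j\to\infty$ for all $\xi\neq u^-$ \cite{Ba82}, \cite[Section III.3]{Ba95}.
\item If $M$ does not have rank one, then $X$ is a non-trivial Riemannian product or an irreducible symmetric space of non-compact type and rank at least two \cite{Ba85,BuSp}.
\item If $n\leq 3$ and $X$ contains a flat plane, then $G$ contains $\Int^2$. For $n=2$ this is Bieberbach's theorem, and for $n=3$ see \cite{Buy,Sch}.
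\end{enumerate}
\end{fact}

\subsection{Dynamics of groups}
Let $G$ be a group with a finite symmetric generating set $S$, and let $(Z,d)$ be a compact metric space. We denote by $d_\infty$ the uniform distance between maps into $Z$. The space $\Act(G,Z)$ of homomorphisms $G\to\Homeo(Z)$ is a closed subset of $\Homeo(Z)^G$, so it is Polish. We fix an action $\rho_0$ and write $gx$ for $\rho_0(g)(x)$.

An \emph{equivariant map from $\rho$ to $\rho'$} is a continuous map $f:Z\to Z$ with $f\rho(g)=\rho'(g)f$ for all $g\in G$. It is a \emph{semi-conjugacy} if it is onto.

\begin{definition}
The action $\rho_0$
\begin{enumerate}
\item has \emph{shadowing} if for every $\varepsilon>0$ there is $\delta>0$ such that, whenever $(x_g)_{g\in G}$ satisfies $d(sx_g,x_{sg})<\delta$ for all $s\in S$ and $g\in G$, some $y\in Z$ satisfies $d(gy,x_g)<\varepsilon$ for all $g\in G$;
\item is \emph{topologically stable} if for every $\varepsilon>0$ each action sufficiently close to $\rho_0$ admits an equivariant map $f$ to $\rho_0$ with $d_\infty(f,\id)<\varepsilon$;
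\item is \emph{locally semi-rigid} if each action sufficiently close to $\rho_0$ admits a semi-conjugacy to $\rho_0$.
\end{enumerate}
In (1) we call $(x_g)_{g\in G}$ a \emph{$\delta$-pseudo-orbit} and say that $y$ \emph{$\varepsilon$-shadows} it.
\end{definition}

A self-map of a sphere that is close to the identity is onto, so on spheres (2) implies (3). Some authors use the term topological stability for (3).

The action $\rho_0$ is \emph{minimal} if all orbits are dense, and \emph{proximal} if $\inf_g d(gx,gy)=0$ for all $x,y\in Z$.

\begin{lemma}\label{lem:proximal}
Suppose that $Z$ is infinite and $\rho_0$ is minimal. If there are $u\in G$ and $u^+,u^-\in Z$ with $u^jz\to u^+$ for all $z\neq u^-$, then $\rho_0$ is proximal.
\end{lemma}
\begin{proof}
Let $x,y\in Z$. Each of the sets $\{g\colon gx=u^-\}$ and $\{g\colon gy=u^-\}$ is empty or a coset of a subgroup of infinite index. Finitely many such cosets cannot cover a group \cite{Neu}. So for some $g$ both $u^jgx$ and $u^jgy$ converge to $u^+$.
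\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $\rho_0$ be minimal and proximal, and let $f,f':Z\to Z$ be continuous. If there are $x,y\in Z$ with $d(f(gx),f'(gy))\leq\varepsilon$ for all $g\in G$, then $d_\infty(f,f')\leq\varepsilon$.
\end{lemma}
\begin{proof}
The orbit closure of $(x,y)$ in $Z\times Z$ meets the diagonal by proximality. It then contains the diagonal by minimality.
\end{proof}

For $H\in\Homeo(Z)$ let $\rho^H$ be the conjugate action $g\mapsto H\rho_0(g)H^{-1}$. We denote by $\CC$ the closure of the set of all these conjugates in $\Act(G,Z)$.

\begin{definition}
A sequence $(h_j)_j$ in $\Homeo(Z)$ is \emph{asymptotically central} if $d_\infty(\rho_0(s)h_j,h_j\rho_0(s))\to 0$ for every $s\in S$.
\end{definition}

This is equivalent to $\rho^{h_j}\to\rho_0$, and it implies that $\rho^{Hh_j}\to\rho^H$ for every $H\in\Homeo(Z)$.

\section{Boundaries and equicontinuous arcs}\label{sec:arcs}

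In this section $Z$ is a closed smooth manifold of dimension $m\geq 1$ with any compatible metric $d$. The action $\rho_0$ is only assumed to be by homeomorphisms.

\subsection{Sliding along arcs}
Put $I:=[-3,3]$. An \emph{arc} is a topological embedding $\sigma:I\to Z$.

\begin{definition}
An arc $\sigma$ is
\begin{enumerate}
\item \emph{equicontinuous} if the family $\{g\sigma\colon g\in G\}$ of maps $I\to Z$ is equicontinuous;
\item \emph{tame} if there is an open embedding $\iota:\Rea\times\Rea^{m-1}\to Z$ with $\iota(t,0)=\sigma(t)$ for all $t\in I$;
\item \emph{$K$-separated}, for $K\subseteq G$, if every $g\in K$ either fixes $\sigma(I)$ pointwise or satisfies $g\sigma(I)\cap\sigma(I)=\emptyset$;
\item \emph{admissible} if it is equicontinuous and, for every finite $K\subseteq G$, it is a uniform limit of tame $K$-separated arcs.
\end{enumerate}
\end{definition}

The approximating arcs in (4) need not be equicontinuous. An arc that is equicontinuous, tame and $G$-separated is clearly admissible. General position gives a second source of admissible arcs.

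\begin{lemma}\label{lem:generalposition}
Suppose that $m\geq 3$ and that every $g\in G\setminus\{1\}$ has only finitely many fixed points in $Z$. Then every equicontinuous arc is admissible.
\end{lemma}
\begin{proof}
Let $K\subseteq G\setminus\{1\}$ be finite and let $O$ be a non-empty open subset of the space of paths $C(I,Z)$. It suffices to find a tame $K$-separated arc in $O$.

Choose a path $\tau\in O$ that misses the fixed points of the elements of $K$. There is $\eta>0$ such that $g\tau(t)\neq\tau(t')$ whenever $g\in K$ and $|t-t'|\leq\eta$. This is an open condition on $\tau$, so after shrinking $O$ we may assume that it holds for all $\tau\in O$.

Divide $I$ into finitely many closed intervals of length at most $\eta/2$. Let $J,J'$ be two of them that are disjoint, and let $g\in K$. The set of paths $\tau$ with $g\tau(J)\cap\tau(J')=\emptyset$ is open, and we check that it is dense. Since $m\geq 3$, the paths $g\tau|_J$ and $\tau|_{J'}$ can be approximated by disjoint smooth paths. Applying $g^{-1}$ to the first one, we obtain a small change of $\tau$ on $J\cup J'$, which extends to a small change on $I$.

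Intersecting $O$ with these finitely many open dense sets, we get a non-empty open set of paths with $g\tau(I)\cap\tau(I)=\emptyset$ for all $g\in K$. It contains a smooth embedding, which is tame by the tubular neighborhood theorem.
\end{proof}

The next proposition is the main construction of the paper. We slide points along the translates of an arc. The amount of sliding decays slowly with the word length of the translating element, and also with the distance from the arc.

\begin{proposition}\label{prop:slide}
If $\sigma$ is an admissible arc, then there are an asymptotically central sequence $(h_N)_N$ and points $x_N\in Z$ such that $x_N\to\sigma(0)$ and $h_N(x_N)\to\sigma(1/2)$.
\end{proposition}
\begin{proof}
Let $\omega$ be a non-decreasing common modulus of continuity of the maps $g\sigma$. Write $|g|$ for the word length, $B_N\subseteq G$ for the ball of radius $N$, and $D(r)\subseteq\Rea^{m-1}$ for the closed ball of radius $r$. For $a\in[0,1]$ put
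\[\varphi_a(t):=t+\tfrac a2\max\{0,1-|t|\}.\]
This is a homeomorphism of $\Rea$ supported in $[-1,1]$, and
\begin{equation}\label{eq:phi}
|\varphi_a(t)-\varphi_{a'}(t')|\leq\tfrac32|t-t'|+\tfrac12|a-a'|.
\end{equation}

\noindent\textbf{Construction.} Fix $N\geq 1$. Choose a tame $B_{2N}$-separated arc $\tau$, with a chart $\iota$ as in the definition of tameness, such that $d_\infty(g\tau,g\sigma)<1/N$ for all $g\in B_{N+1}$. Let $\tau_1,\ldots,\tau_q$ be the distinct maps among the $g\tau$, $g\in B_N$. Their images are pairwise disjoint. Write $\tau_i=g_i\tau$ with $|g_i|$ as small as possible, and put
\[\iota_i:=g_i\iota,\qquad w_i:=1-|g_i|/N.\]
Let $s\in S$. If $w_i>0$, then $s\tau_i$ is one of the $\tau_j$. Moreover, $s\tau_i=\tau_j$ implies $|w_i-w_j|\leq 1/N$.

Choose $r_0>0$ so small that the sets $\iota_i(I\times D(r_0))$ are pairwise disjoint and
\begin{equation}\label{eq:close}
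d\big(g\iota(t,v),g\sigma(t)\big)<1/N\qquad\text{for }g\in B_{N+1},\ t\in I,\ |v|\leq r_0.
\end{equation}
If $s\tau_i=\tau_j$, then $\iota_j^{-1}s\iota_i$ is defined and continuous near $I\times\{0\}$ and is the identity on this set. We can therefore successively choose $r_0>r_1>\cdots>r_{N+2}>0$ so that the following holds for $0\leq k\leq N+1$.
\begin{itemize}
\item[$(*)$] If $s\in S$, $s\tau_i=\tau_j$, $|t|\leq 2$ and $|v|\leq r_{k+1}$, then $s\iota_i(t,v)=\iota_j(t',v')$ with $|t-t'|\leq 1/N$ and $|v'|\leq r_k$.
\end{itemize}
Let $\lambda:[0,\infty)\to[0,1]$ be continuous and non-increasing, with $\lambda(r_{k+2})=k/N$ for $0\leq k\leq N$. Define $h=h_N$ by
\[h\big(\iota_i(t,v)\big):=\iota_i\big(\varphi_{w_i\lambda(|v|)}(t),v\big)\qquad\text{for }(t,v)\in I\times D(r_0),\]
and let $h$ be the identity elsewhere. Then $h$ is a homeomorphism of $Z$ supported in the compact set
\[E:=\bigcup_{i\colon w_i>0}\iota_i\big([-1,1]\times D(r_2)\big).\]

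\noindent{\bf Claim.} \textit{For all $s\in S$ and $x\in Z$ we have $d(sh(x),h(sx))\leq 4/N+\omega(3/N)$.}\smallskip

If neither $x$ nor $sx$ lies in $E$, the distance is zero. Otherwise we apply $(*)$ with $k=1$, either to $s$ and $x$ or to $s^{-1}$ and $sx$. In both cases we obtain
\[x=\iota_i(t,v),\qquad sx=\iota_j(t',v'),\qquad s\tau_i=\tau_j,\]
where $|t|,|t'|\leq 2$, $|t-t'|\leq 1/N$ and $|v|,|v'|\leq r_1$.

By $(*)$ for $s$ and for $s^{-1}$, if one of $|v|,|v'|$ is at most $r_{k+1}$, then the other is at most $r_k$. Hence $|\lambda(|v|)-\lambda(|v'|)|\leq 2/N$, and the numbers $a:=w_i\lambda(|v|)$ and $a':=w_j\lambda(|v'|)$ differ by at most $3/N$. By \eqref{eq:phi}, so do $\theta:=\varphi_a(t)$ and $\theta':=\varphi_{a'}(t')$.

Now we use \eqref{eq:close} four times. The point $sh(x)=sg_i\iota(\theta,v)$ is within $1/N$ of $sg_i\sigma(\theta)$. Both $sg_i\sigma(\theta)$ and $g_j\sigma(\theta)$ are within $1/N$ of $sg_i\tau(\theta)=g_j\tau(\theta)$. Finally, $h(sx)=g_j\iota(\theta',v')$ is within $1/N$ of $g_j\sigma(\theta')$. Since $d(g_j\sigma(\theta),g_j\sigma(\theta'))\leq\omega(3/N)$, the claim follows.\smallskip

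Thus $(h_N)_N$ is asymptotically central. The arc $\tau$ itself is one of the $\tau_i$ and has weight $w_i=1$. So $h_N(\tau(0))=\tau(1/2)$, and we take $x_N:=\tau(0)$.
\end{proof}

\subsection{Limits of conjugate actions}
The actions $\rho^{h_N}$ are still conjugate to $\rho_0$. To obtain actions that are not even semi-conjugate to it, we pass to limits of conjugates. This is the approximation by conjugation method of Anosov and Katok \cite{AnKa}, in the Baire category form of Fathi and Herman \cite{FaHe}.

\begin{theorem}\label{thm:criterion}
Suppose that $\rho_0$ is minimal and proximal and has an admissible arc.
\begin{enumerate}
\item The action $\rho_0$ does not have shadowing.
\item The set $\CC_0$ of actions in $\CC$ that are minimal and admit no equivariant map to $\rho_0$ is comeager in $\CC$. In particular, $\rho_0$ is neither topologically stable nor locally semi-rigid.
\item Let $\UU\subseteq\CC$ be non-empty and open, and let $c>0$. Suppose that for every $H$ with $\rho^H\in\UU$ there is an asymptotically central sequence $(h_j)_j$ with $d_\infty(Hh_j,H)\geq c$ for all $j$. Then $\UU\cap\CC_0$ contains a Cantor set of actions with no equivariant map between any two distinct ones.
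\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:slide} there are $c_0>0$ and an asymptotically central sequence $(h_j)_j$ with $d_\infty(h_j,\id)\geq c_0$ for all $j$.

(1) Fix $x\in Z$ and $\delta>0$. For large $j$, the family $(h_j(gx))_{g\in G}$ is a $\delta$-pseudo-orbit. If it were $(c_0/2)$-shadowed, then Lemma~\ref{lem:diagonal} would give $d_\infty(h_j,\id)\leq c_0/2$.\smallskip

For (2) and (3), fix a countable dense set $\mathcal F$ in the space of continuous maps $Z\to Z$. For $f\in\mathcal F$ and $\varepsilon>0$ let $R(f,\varepsilon)$ be the set of pairs $(\rho,\rho')\in\CC\times\CC$ for which there exist $x,y\in Z$ with
\[d\big(f(\rho(g)x),\rho'(g)y\big)\leq\varepsilon\qquad\text{for all }g\in G.\]
This set is closed, because $Z$ is compact. If $f'$ is an equivariant map from $\rho$ to $\rho'$ and $d_\infty(f,f')\leq\varepsilon$, then $(\rho,\rho')\in R(f,\varepsilon)$: take any $x$ and $y=f'(x)$. So for each fixed $\varepsilon$ the countably many sets $R(f,\varepsilon)$ cover all pairs related by an equivariant map.

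If $(\rho^{H'},\rho^H)\in R(f,\varepsilon)$, then $d_\infty(fH',H)\leq\varepsilon$ by Lemma~\ref{lem:diagonal}. Let $h\in\Homeo(Z)$. Comparing both $Hh$ and $H$ with $fH'h$, we get
\begin{equation}\label{eq:key}
(\rho^{H'},\rho^H),\,(\rho^{H'h},\rho^H)\in R(f,\varepsilon)\quad\Longrightarrow\quad d_\infty(Hh,H)\leq 2\varepsilon.
\end{equation}

(2) Suppose that the closed set $\{\rho\colon(\rho,\rho_0)\in R(f,c_0/3)\}$ has non-empty interior in $\CC$. The interior contains some $\rho^{H'}$, and hence $\rho^{H'h_j}$ for large $j$. Then \eqref{eq:key} with $H=\id$ gives $d_\infty(h_j,\id)\leq 2c_0/3$, a contradiction. Thus the actions that admit an equivariant map to $\rho_0$ form a meager subset of $\CC$.

For a non-empty open set $V\subseteq Z$, the condition $\bigcup_g\rho(g)V=Z$ is open in $\rho$ by compactness. So the minimal actions form a $G_\delta$ subset of $\CC$. It is dense, since it contains all $\rho^H$. Hence $\CC_0$ is comeager, and in particular $\rho_0$ lies in its closure.\smallskip

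(3) Suppose that $R(f,c/3)$ has an interior point in $\UU\times\UU$. Then it has one of the form $(\rho^{H'},\rho^H)$. Now let $(h_j)_j$ be the sequence that the hypothesis provides for $H$. For large $j$, \eqref{eq:key} gives $d_\infty(Hh_j,H)\leq 2c/3$, a contradiction.

It follows that the pairs in $(\UU\cap\CC_0)^2$ with no equivariant map in either direction form a comeager subset of $\UU^2$. This subset misses the diagonal, so the Polish space $\UU$ has no isolated points. By the theorem of Kuratowski and Mycielski \cite[Theorem 19.1]{Kec}, a comeager subset of the square of a non-empty perfect Polish space contains all pairs of distinct points of some Cantor set. This proves (3).
\end{proof}

\subsection{Arcs in the visual boundary}
For the rest of this section let $M$, $X$ and $G$ be as in Theorem~\ref{thm:main}, and let $Z=\partial X$. Our goal is the following.

\begin{proposition}\label{prop:admissible}
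If $G$ is not hyperbolic, then $\partial X$ contains an admissible arc.
\end{proposition}

Since $d_o(g\xi,g\eta)=d_{g^{-1}o}(\xi,\eta)$, inequality \eqref{eq:tits} shows that every arc of a great circle in the boundary of a flat is equicontinuous. Such an arc is also tame, being an arc of a great circle in the unit tangent sphere at a point of the flat. What remains is to control how it meets its translates. For this we need two lemmas. Let $k$ be the largest rank of a free abelian subgroup of $G$; by Fact~\ref{fact:cat0}(2) we have $k\leq n$.

\begin{lemma}\label{lem:stablemin}
There is a subgroup $A\cong\Int^k$ of $G$ such that $\Min(A')=\Min(A)$ for every subgroup $A'\leq A$ of finite index.
\end{lemma}
\begin{proof}
Take any subgroup $A_0\cong\Int^k$, a flat $F$ on which it acts as a lattice of translations, and a point $x_0\in F$. The union of the flats parallel to $F$ splits as $Y\times F$, where $Y$ is a closed convex subset of $X$ through $x_0$ \cite[Lemma 2.4]{BGS}. The group $A_0$ preserves this splitting, and its action on $Y$ fixes $x_0$. If $A'\leq A_0$ has finite index, then $\Min(A')$ is a union of flats parallel to $F$ by Fact~\ref{fact:cat0}(2). Hence $\Min(A')=Y^{A'}\times F$, where $Y^{A'}$ is the fixed set of $A'$ in $Y$.

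An isometry of $Y$ fixing $x_0$ preserves the lengths of the geodesics issuing from $x_0$ and the angles between them. Via $\exp_{x_0}^{-1}$, it is therefore the restriction of a unique orthogonal map of the linear span $V$ of $\exp_{x_0}^{-1}(Y)$. This gives an orthogonal representation of $A_0$ on $V$, whose complexification is a sum of characters $\chi_1,\ldots,\chi_l$.

The groups $\chi_i(A_0)$ are finitely generated. So for a suitable $e\geq 1$, the subgroup $A:=\{a^e\colon a\in A_0\}$ has torsion-free image under every $\chi_i$. If $A'\leq A$ has finite index and $\chi_i$ is trivial on $A'$, then $\chi_i$ is trivial on $A$. Thus $A'$ and $A$ have the same fixed vectors in $V$, and $Y^{A'}=Y^A$.
\end{proof}

We fix such a subgroup $A$. Note that its conjugates have the same property.

\begin{lemma}\label{lem:singular}
Let $\Lambda$ be the set of those $a\in A$ for which $\Min(a)$ contains a point at distance at least $1$ from $\Min(A)$. Then $\Lambda$ is contained in a finite union of subgroups of $A$ of rank less than $k$.
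\end{lemma}
\begin{proof}
For $a\in A$, the set $\Min(a)$ is convex and $A$-invariant, and it contains $\Min(A)$. For every $a\in\Lambda$ we can thus choose $y_a\in\Min(a)$ at distance exactly $1$ from $\Min(A)$. By Lemma~\ref{lem:cocompact}, we may choose all $y_a$ in one compact set. Partition this set into finitely many pieces of diameter less than $1/k$. It suffices to show that there are no linearly independent $a_1,\ldots,a_k\in\Lambda$ whose points $y_i:=y_{a_i}$ lie in the same piece.

Suppose that there are. Let $\pi_i$ be the nearest point projection onto $\Min(a_i)$. It is $1$-Lipschitz and commutes with $A$, so it does not increase the displacement of any element of $A$. In particular, it maps each $\Min(a_j)$ into itself. Put $z_1:=y_1$ and $z_i:=\pi_i(z_{i-1})$ for $2\leq i\leq k$. Then $z_i\in\Min(a_1)\cap\cdots\cap\Min(a_i)$ and
\[d(z_i,y_i)\leq d(z_{i-1},y_i)<d(z_{i-1},y_{i-1})+1/k.\]
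Hence $d(z_k,y_k)<1$. On the other hand, Fact~\ref{fact:cat0}(2) and Lemma~\ref{lem:stablemin} give $z_k\in\Min(\langle a_1,\ldots,a_k\rangle)=\Min(A)$. This contradicts the choice of $y_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:admissible}]
By Fact~\ref{fact:cat0}(1), $X$ contains a flat plane, so $\partial X$ contains an equicontinuous arc. We distinguish two cases.\smallskip

\noindent{\bf First case: $k=1$.} Then $n\geq 4$ by Fact~\ref{fact:riemannian}(3), so $\partial X$ has dimension at least three. Suppose that $g\neq 1$ fixes $\xi\in\partial X$. Then $g$ has infinite order, and its displacement is bounded along a ray to $\xi$. By Lemma~\ref{lem:cocompact} applied to $\langle g\rangle$, the ray stays within bounded distance of a fixed axis of $g$. So $g$ has only two fixed points in $\partial X$, and Lemma~\ref{lem:generalposition} applies.\smallskip

\noindent{\bf Second case: $k\geq 2$.} Let $F$ be a flat on which $A$ acts as a lattice of translations, and let $x_0\in F$. Each of the finitely many subgroups from Lemma~\ref{lem:singular} spans a proper great subsphere of $\partial F$. Let $Q$ be the union of these subspheres, and let $P$ be the stabilizer of the set $\partial F$ in $G$.

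For $g\in G$ put $A_g:=A\cap gAg^{-1}$. We first observe that every $\xi\in\partial F\cap g\partial F$ is a limit of points $e_jx_0$ with $e_j\in A_g$. Indeed, the ray $c=c_{x_0\xi}$ lies in $F$ and stays within bounded distance of $gF$. So there are $a_j\in A$ and $a_j'\in gAg^{-1}$ such that $a_jx_0$ and $a_j'x_0$ are within bounded distance of $c(j)$. By properness we may pass to a subsequence along which $a_j^{-1}a_j'$ is constant. After reindexing, $e_j:=a_ja_1^{-1}=a_j'(a_1')^{-1}$ is as required.

Next we show that
\begin{equation}\label{eq:intersections}
\partial F\cap g\partial F\subseteq Q\qquad\text{for all }g\in G\setminus P.
\end{equation}
Suppose that the point $\xi$ above is not in $Q$. Since $Q$ is closed, $e_j\notin\Lambda$ for large $j$. Then $\Min(e_j)$ lies within distance $1$ of $\Min(A)$, and so within bounded distance of $F$ by Lemma~\ref{lem:cocompact}. But $\Min(e_j)$ contains $gF$, because $e_j\in gAg^{-1}$. Hence $g\partial F\subseteq\partial F$. These are spheres of the same dimension, so they coincide and $g\in P$.

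Now let $g\in P$. By the observation above, $A_g$ has rank $k$, so it has finite index in both $A$ and $gAg^{-1}$. Lemma~\ref{lem:stablemin} gives
\[g\Min(A)=\Min(gAg^{-1})=\Min(A_g)=\Min(A).\]
Thus $P$ acts properly on $\Min(A)$. Its subgroup $A$ acts there cocompactly, and so has finite index in $P$. Since $A$ fixes $\partial F$ pointwise, $P$ acts on the round sphere $\partial F$ through a finite group $\Phi$ of isometries.

The set $Q$ and the fixed sets of the non-trivial elements of $\Phi$ are closed and nowhere dense in $\partial F$. So there is a non-empty open set $U\subseteq\partial F\setminus Q$ that is disjoint from its images under the non-trivial elements of $\Phi$. Together with \eqref{eq:intersections}, this shows that every arc of a great circle in $U$ is $G$-separated. Such an arc is admissible.
\end{proof}

\section{Instability of $G\curvearrowright\partial X$}\label{sec:mainproof}

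We now prove Theorem~\ref{thm:main}. The rank one case will follow from the previous section. In higher rank the action is not minimal, and there we perturb it so that it loses all its non-constant invariant functions. We begin with shadowing, for which a direct argument works without any smoothness: a pseudo-orbit can turn slowly in the boundary of a flat, while a true orbit cannot.

\begin{proposition}\label{prop:noshadowing}
Let an infinite group $G$ act geometrically on a proper CAT(0) space $X$. Then $G\curvearrowright\partial X$ has shadowing if and only if $G$ is hyperbolic.
\end{proposition}
\begin{proof}
If $G$ is hyperbolic, this is \cite[Theorem 1.1]{Do} together with Fact~\ref{fact:cat0}(1). Otherwise $X$ contains a flat plane, which we identify with $\Rea^2$. For $\theta\in\Rea$ let $\xi_\theta$ be its boundary point in the direction $(\cos\theta,\sin\theta)$.

Choose $R$ such that every point of $X$ is within $R$ of the orbit $Go$. By compactness and equivariance, there is $\varepsilon>0$ such that for all $q\in Go$, all $p\in X$ with $d(p,q)\leq R$ and all $\xi,\eta\in\partial X$,
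\[d_q(\xi,\eta)<\varepsilon\quad\Longrightarrow\quad d\big(c_{p\xi}(1),c_{p\eta}(1)\big)<1.\]
Let $L>R$, put $p_\pm:=(\pm L,0)$, and choose $q_\pm\in Go$ within $R$ of $p_\pm$. Define
\[\theta(p):=\pi\,\frac{d(p,q_+)}{d(q_-,q_+)},\qquad x_g:=g\,\xi_{\theta(g^{-1}o)}.\]
By \eqref{eq:tits}, for $s\in S$ and $g\in G$ we have
\[d_o(sx_g,x_{sg})\leq|\theta(g^{-1}o)-\theta(g^{-1}s^{-1}o)|\leq\frac{\pi\,d(o,so)}{2L-2R}.\]
So, given $\delta>0$, the family $(x_g)_{g\in G}$ is a $\delta$-pseudo-orbit once $L$ is large.

Suppose that $\eta$ $\varepsilon$-shadows it. Then $d_{q_+}(\eta,\xi_0)<\varepsilon$ and $d_{q_-}(\eta,\xi_\pi)<\varepsilon$. Hence $c_{p_\pm\eta}(1)$ is at distance less than $1$ from $(\pm(L+1),0)$. It follows that
\[b_\eta(L+1,0)<b_\eta(L,0)\qquad\text{and}\qquad b_\eta(-L-1,0)<b_\eta(-L,0).\]
This contradicts the convexity of $b_\eta$.
\end{proof}

From now on $M$, $X$ and $G$ are as in Theorem~\ref{thm:main}, and $\rho_0$ is the action on $\partial X$. For symmetric spaces of higher rank, the failure of local semi-rigidity is \cite[Theorem 1.4]{CINS}, where the perturbations are even smooth. We borrow from there the idea of moving points inside Weyl chambers.

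\begin{proposition}\label{prop:higherrank}
If $M$ does not have rank one, then there is a continuous path $(\rho_t)_{t\geq 0}$ in $\Act(G,\partial X)$, starting at $\rho_0$, such that no $\rho_t$ with $t>0$ admits a semi-conjugacy to $\rho_0$.
\end{proposition}
\begin{proof}
We define an integer $l\geq 2$ and a compact set $\WW\subseteq(\partial X)^l$, whose elements $\xi=(\xi_1,\ldots,\xi_l)$ we call \emph{chambers}. By Fact~\ref{fact:riemannian}(2) there are three cases.
\begin{itemize}
\item The de Rham decomposition $X=X_1\times\cdots\times X_l$, in which the Euclidean part counts as at most one factor, has $l\geq 2$. Put $\WW:=\partial X_1\times\cdots\times\partial X_l$.
\item The space $X$ is irreducible symmetric of rank $l\geq 2$. Let $\WW$ consist of the tuples of vertices of the Weyl chambers at infinity, ordered by type.
\item The space $X$ is $\Rea^n$. The linear parts of the elements of $G$ form a finite group. Take a convex polytope that is invariant under this group and has $0$ in its interior. Put $l:=n$, and let $\WW$ consist of the tuples of directions of the barycenters of the faces in a maximal chain of proper faces.
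\end{itemize}
In each case the following standard properties hold.
\begin{enumerate}[label=(W\arabic*)]
\item The group $G$ maps chambers to chambers up to permuting the coordinates. A subgroup $G_0$ of finite index does not permute the coordinates.
\item For all $p\in X$ and $\xi\in\WW$, some flat through $p$ has $\xi_1,\ldots,\xi_l$ in its boundary, and the unit vectors $u_i\in T_pX$ pointing to the $\xi_i$ are linearly independent. For $r\in[0,\infty)^l\setminus\{0\}$, the endpoint of the ray in the direction $\sum_ir_iu_i$ does not depend on $p$. We denote it by $[\sum_ir_i\xi_i]$, and we write $\Delta_\xi$ for the set of all these points.
\item The sets $\Delta_\xi$ cover $\partial X$. We have $[\sum_ir_i\xi_i]=[\sum_ir_i'\xi_i']$ if and only if $r'$ is a positive multiple of $r$ and $\xi_i=\xi_i'$ whenever $r_i>0$.
\item Any two points of $\partial X$ are joined by a finite chain of sets $\Delta_\xi$ in which consecutive sets intersect.
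\end{enumerate}
Let $\Delta:=\{r\in[0,\infty)^l\colon\sum_ir_i=1\}$, with relative interior $\Delta^\circ$. The map $\Delta\times\WW\to\partial X$, $(r,\xi)\mapsto[\sum_ir_i\xi_i]$, is a quotient map of compact Hausdorff spaces. By (W3), it restricts to a homeomorphism of $\Delta^\circ\times\WW$ onto an open set.\medskip

\noindent\textbf{Construction.} For $g\in G$ and $\eta\in\partial X$ put $\beta(g,\eta):=b_\eta(o)-b_\eta(g^{-1}o)$. This function is continuous in $\eta$ and satisfies $\beta(gg',\eta)=\beta(g,g'\eta)+\beta(g',\eta)$. By (W1) and (W3), the formula
\[\rho_t(g)\Big[\sum_ir_i\xi_i\Big]:=\Big[\sum_ir_ie^{t\beta(g,\xi_i)}\,g\xi_i\Big]\]
defines a continuous path of actions on $\partial X$. At $t=0$ it gives the standard action.\medskip

\noindent{\bf Claim.} \textit{If $t>0$, every continuous $\rho_t$-invariant function $\psi:\partial X\to\Rea$ is constant.}\smallskip

For $(r,\xi)\in\Delta^\circ\times\WW$ let $\kappa_i$ be the cosine of the angle between $u_i$ and $\sum_jr_ju_j$. It does not depend on the point $p$ in (W2). For fixed $\xi$ and $i\neq i'$, the equation $\kappa_i=\kappa_{i'}$ is a non-trivial homogeneous linear condition on $r$. So the set $\Omega$ of pairs $(r,\xi)$ for which $\kappa_1,\ldots,\kappa_l$ are pairwise distinct is open and dense in $\Delta^\circ\times\WW$.

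By the Poincar\'e recurrence theorem, recurrent vectors are dense in the unit tangent bundle of the closed manifold $G_0\backslash X$. Hence for a dense set of $(r,\xi)\in\Omega$ there are a geodesic ray $c$ ending at $[\sum_ir_i\xi_i]$, elements $g_j\in G_0$ and times $T_j\to\infty$ with $g_j\dot c(T_j)\to\dot c(0)$. Fix such a pair. The endpoint of $g_jc$ is $[\sum_ir_i\,g_j\xi_i]$ and converges to the endpoint of $c$, so $g_j\xi_i\to\xi_i$ for every $i$.

By (W2), $c$ lies in a flat whose boundary contains all $\xi_i$, so $b_{\xi_i}$ has constant slope $-\kappa_i$ along $c$. As $g_j^{-1}o$ is within bounded distance of $c(T_j)$, we get
\[\beta(g_j,\xi_i)=\kappa_iT_j+O(1).\]
Let $i_0$ be the index of the largest $\kappa_i$. Then $\rho_t(g_j)[\sum_ir_i'\xi_i]\to\xi_{i_0}$ for every $r'\in\Delta^\circ$. Therefore $\psi$ is constant on $\Delta_\xi$. This holds for a dense set of chambers, and by continuity for all of them. The claim follows from (W4).\smallskip

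The function $\psi_0([\sum_ir_i\xi_i]):=\max_ir_i/\sum_ir_i$ is continuous, $\rho_0$-invariant and non-constant. If $f$ were a semi-conjugacy from $\rho_t$ to $\rho_0$ with $t>0$, then $\psi_0\circ f$ would contradict the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:noshadowing}. The action of a hyperbolic group on its Gromov boundary is topologically stable \cite[Theorem 1.1]{MaMaWe}, so (1) implies (3). As $\partial X$ is a sphere, (3) implies (4).

Suppose that $G$ is not hyperbolic. If $M$ does not have rank one, then (4) fails by Proposition~\ref{prop:higherrank}. If $M$ has rank one, then the action is minimal and proximal by Fact~\ref{fact:riemannian}(1) and Lemma~\ref{lem:proximal}. It has an admissible arc by Proposition~\ref{prop:admissible}. Theorem~\ref{thm:criterion}(2) now shows that (4) fails, and it gives the last assertion of the theorem.
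\end{proof}

\section{Instability of $\Mod(\Sigma)\curvearrowright\PML(\Sigma)$}\label{sec:mcg}

In this section we prove Theorem~\ref{thm:mcg}. The arcs along which we slide are now segments of weighted sums of two disjoint curves.

Put $k:=3\gamma-3+p\geq 2$. A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves on $\Sigma$. Let $\ML$ be the space of non-zero compactly supported measured laminations, let $\PML=\ML/\Rea_{>0}$, and let $i(\cdot,\cdot)$ be the intersection number. The following facts are classical; see \cite{FLP,PeHa} for (1) and (2), and \cite{FaMa,FLP,Iva} for (3) and (4).

\begin{fact}\label{fact:pml}
\leavevmode
\begin{enumerate}
\item There are curves $\delta_1,\ldots,\delta_q$ such that $\mathbf i(\mu):=(i(\mu,\delta_j))_{j\leq q}$ defines an embedding of $\ML$ into $[0,\infty)^q\setminus\{0\}$.
\item If $\alpha_1,\ldots,\alpha_k$ is a pants decomposition, then Dehn--Thurston coordinates give a homeomorphism $\ML\to\Rea^{2k}\setminus\{0\}$ that commutes with positive scaling and takes each weighted multicurve $\sum_jt_j\alpha_j$ to $(t_1,\ldots,t_k,0,\ldots,0)$.
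\item The group $\Mod(\Sigma)$ is finitely generated and acts minimally on $\PML$. It contains pseudo-Anosov elements, and each such element $u$ has fixed points $u^\pm$ with $u^jx\to u^+$ for all $x\neq u^-$.
\item A non-zero power of the Dehn twist about a curve $\alpha$ fixes $[\mu]\in\PML$ if and only if $i(\mu,\alpha)=0$. The curve graph, in which distinct curves are adjacent if they are disjoint, is connected.
\end{enumerate}
\end{fact}

Let $G\leq\Mod(\Sigma)$ have finite index, and let $\rho_0$ be its action on $Z:=\PML$. With $\|\cdot\|$ denoting the $\ell^1$-norm, we use the metric
\[d([\mu],[\nu]):=\left\|\frac{\mathbf i(\mu)}{\|\mathbf i(\mu)\|}-\frac{\mathbf i(\nu)}{\|\mathbf i(\nu)\|}\right\|.\]

\begin{lemma}\label{lem:mcgminimal}
The action $\rho_0$ is minimal and proximal.
\end{lemma}
\begin{proof}
All orbits of $\Mod(\Sigma)$ are infinite, hence so are those of $G$. Every pseudo-Anosov element $u$ has a positive power in $G$. So every non-empty closed $G$-invariant set contains all the points $u^+$. These form a $\Mod(\Sigma)$-invariant set, which is dense. Thus $\rho_0$ is minimal, and it is proximal by Lemma~\ref{lem:proximal}.
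\end{proof}

\begin{lemma}\label{lem:mcgarc}
Let $\alpha,\beta$ be distinct disjoint curves and let $0<t_0<t_1$. Then there is an admissible arc $\sigma$ with $\sigma(0)=[\alpha+e^{t_0}\beta]$ and $\sigma(1/2)=[\alpha+e^{t_1}\beta]$.
\end{lemma}
\begin{proof}
Put $\mu_t:=\alpha+e^t\beta$. Choose a homeomorphism $\theta:\Rea\to(0,\infty)$ with $\theta(0)=t_0$ and $\theta(1/2)=t_1$, and let $\sigma(t):=[\mu_{\theta(t)}]$ for $t\in I$. Extend $\alpha,\beta$ to a pants decomposition. In the coordinates of Fact~\ref{fact:pml}(2), $\sigma$ parametrizes an arc of a great circle, so it is tame.

Suppose that $g[\mu_t]=[\mu_{t'}]$ with $t,t'>0$. Then $g$ permutes $\{\alpha,\beta\}$. Since $\beta$ has the larger weight in both $\mu_t$ and $\mu_{t'}$, the element $g$ fixes both curves, and hence fixes $\sigma(I)$ pointwise. So $\sigma$ is $G$-separated.

Finally, for every $g\in G$ we have $\mathbf i(g\mu_t)=\mathbf i(g\alpha)+e^t\,\mathbf i(g\beta)$, and both vectors on the right have non-negative entries. When $t$ increases by $s>0$, each entry of $\mathbf i(g\mu_t)$ is multiplied by a factor in $[1,e^s]$, and so is the norm. Each entry of the normalized vector is then multiplied by a factor in $[e^{-s},e^s]$. Hence $d(g[\mu_t],g[\mu_{t+s}])\leq e^s-1$, and $\sigma$ is equicontinuous.
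\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcg}]
By Lemmas~\ref{lem:mcgminimal} and~\ref{lem:mcgarc}, Theorem~\ref{thm:criterion} applies to $\rho_0$. Its parts (1) and (2) give the first assertion. For the second, we verify the hypothesis of part (3) for all small enough open neighborhoods $\UU$ of $\rho_0$ in $\CC$.

Choose a path $\alpha_0,\ldots,\alpha_l$ in the curve graph that visits all the curves $\delta_1,\ldots,\delta_q$. Let $T_j\in G$ be a non-zero power of the Dehn twist about $\alpha_j$. By Fact~\ref{fact:pml}(1) and (4), the elements $T_0,\ldots,T_l$ have no common fixed point in $Z$. By compactness there is therefore $c>0$ such that the following holds for all small enough $\UU$: if $\rho\in\UU$ and $x_j$ is a fixed point of $\rho(T_j)$ for each $j$, then $d(x_{j-1},x_j)>2c$ for some $j$.

Let $\rho^H\in\UU$ and take $x_j:=H[\alpha_j]$. We find $j$ with $d(H[\alpha_{j-1}],H[\alpha_j])>2c$. Naming these two curves $\alpha$ and $\beta$ in a suitable order, we have $d(H[\alpha+\beta],H[\beta])>c$. So for small $t_0>0$ and large $t_1$,
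\[d\big(H[\alpha+e^{t_0}\beta],H[\alpha+e^{t_1}\beta]\big)>c.\]
Lemma~\ref{lem:mcgarc} and Proposition~\ref{prop:slide} now give an asymptotically central sequence $(h_N)_N$ with $d_\infty(Hh_N,H)>c$ for all large $N$. Theorem~\ref{thm:criterion}(3) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AnKa} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc., 23 (1970), pp.~1--35.

\bibitem{Ba82} W.~Ballmann, \emph{Axial isometries of manifolds of non-positive curvature}, Math. Ann., 259 (1982), pp.~131--144.

\bibitem{Ba85} W.~Ballmann, \emph{Nonpositively curved manifolds of higher rank}, Ann. of Math. (2), 122 (1985), pp.~597--609.

\bibitem{Ba95} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{BGS} W.~Ballmann, M.~Gromov, and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Progr. Math. 61, Birkh\"auser, 1985.

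\bibitem{BoMa} J.~Bowden and K.~Mann, \emph{$C^0$ stability of boundary actions and inequivalent Anosov flows}, Ann. Sci. \'Ec. Norm. Sup\'er. (4), 55 (2022), pp.~1003--1046.

\bibitem{BrHa} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{BuSp} K.~Burns and R.~Spatzier, \emph{Manifolds of nonpositive curvature and their buildings}, Publ. Math. Inst. Hautes \'Etudes Sci., 65 (1987), pp.~35--59.

\bibitem{Buy} S.~V. Buyalo, \emph{Euclidean planes in three-dimensional manifolds of nonpositive curvature}, Mat. Zametki, 43 (1988), pp.~103--114.

\bibitem{ChLe} N.-P. Chung and K.~Lee, \emph{Topological stability and pseudo-orbit tracing property of group actions}, Proc. Amer. Math. Soc., 146 (2018), pp.~1047--1057.

\bibitem{CINS} C.~Connell, M.~Islam, T.~Nguyen, and R.~Spatzier, \emph{Boundary actions of lattices and $C^0$ local semi-rigidity}, arXiv:2303.00543.

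\bibitem{Do} M.~Doucha, \emph{Shadowing of actions of hyperbolic groups on their boundaries}, arXiv preprint, 2024.

\bibitem{FaMa} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Math. Ser. 49, Princeton University Press, 2012.

\bibitem{FaHe} A.~Fathi and M.~R. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque, 49 (1977), pp.~37--59.

\bibitem{FLP} A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque, 66--67 (1979).

\bibitem{Iva} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, American Mathematical Society, 1992.

\bibitem{Kec} A.~S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{Kim} S.~Kim, \emph{Local $C^0$-semi-rigidity of meandering-hyperbolic actions}, arXiv:2607.22216.

\bibitem{MaMa} K.~Mann and J.~F. Manning, \emph{Stability for hyperbolic groups acting on boundary spheres}, Forum Math. Sigma, 11 (2023), e83.

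\bibitem{MaMaWe} K.~Mann, J.~F. Manning, and T.~Weisman, \emph{Stability of hyperbolic groups acting on their boundaries}, arXiv:2206.14914.

\bibitem{MaMaWe24} K.~Mann, J.~F. Manning, and T.~Weisman, \emph{Topological stability of relatively hyperbolic groups acting on their boundaries}, arXiv:2402.06144.

\bibitem{MaWo} K.~Mann and M.~Wolff, \emph{Rigidity of mapping class group actions on $S^1$}, Geom. Topol., 24 (2020), pp.~1211--1223.

\bibitem{Neu} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc., 29 (1954), pp.~236--248.

\bibitem{NgWe} T.~Nguyen and T.~Weisman, \emph{Stability for boundary actions of cocompact lattices in Euclidean buildings}, arXiv:2607.14668.

\bibitem{OsTi} A.~V. Osipov and S.~B. Tikhomirov, \emph{Shadowing for actions of some finitely generated groups}, Dyn. Syst., 29 (2014), pp.~337--351.

\bibitem{PeHa} R.~C. Penner and J.~L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. 125, Princeton University Press, 1992.

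\bibitem{Rua} K.~Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata, 84 (2001), pp.~81--99.

\bibitem{Sch} V.~Schroeder, \emph{Codimension one tori in manifolds of nonpositive curvature}, Geom. Dedicata, 33 (1990), pp.~251--263.

\bibitem{Sul} D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups}, Acta Math., 155 (1985), pp.~243--260.

\bibitem{Swe} E.~L. Swenson, \emph{A cut point theorem for CAT(0) groups}, J. Differential Geom., 53 (1999), pp.~327--358.

\bibitem{Walt} P.~Walters, \emph{On the pseudo-orbit tracing property and its relationship to stability}, in The structure of attractors in dynamical systems, Lecture Notes in Math. 668, Springer, 1978, pp.~231--244.

\end{thebibliography}
\end{document}
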